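# Tower laws of out-of-time ordered correlators and Loschmidt echo in the non-Hermitian Gross-Pitaevskii map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth law of the Gross-Pitaevskii map with a kicked complex interaction, where Zhao, Han, Ke and Liu observed super-exponential scrambling numerically. For every effective Planck constant and every positive gain, we prove that the norm $\mathcal N$ after $t$ kicks is a tower of $t+O(1)$ exponentials. With arbitrarily weak noise in the initial state, the momentum variance almost surely equals $\ln\mathcal N$ up to powers of $\ln\ln\mathcal N$. The out-of-time ordered correlator of a translation by $\varepsilon$ then saturates after $\log^*(1/\varepsilon)+O(1)$ kicks, where $\log^*$ is the iterated logarithm. For Diophantine Planck constants the Loschmidt echo decays at the same time, and at strong gain analytic wavepackets scramble without any noise. The scaling exponent, previously fitted with values from 0.8 to 1.2, is exactly 1. At the main quantum resonance the correlator saturates, but the normalized echo freezes near unity.

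## I. Introduction

How many kicks does a nonlinear amplifying system need to make two states at distance $\varepsilon$ orthogonal? Exponential instability gives a time of order $\ln(1/\varepsilon)$. Standard probes of this time are the Loschmidt echo (LE) [1] and the out-of-time ordered correlator (OTOC), in particular its fidelity version [2].

Kicked interactions allow fast dynamics. The Hermitian Gross-Pitaevskii map shows exponential energy growth [3,4], which Guarneri identified with the separation of infinitesimally rotated trajectories [5]. Simulations and approximate theories have also given OTOCs growing as $e^{\gamma t^2}$ [6], and doubly exponential energy growth under a $\mathcal{PT}$-symmetric potential [7].

Zhao, Han, Ke and Liu [8] made the interaction itself complex. In this non-Hermitian Gross-Pitaevskii map (NGPM) they showed that the OTOC equals the distance between two translated states. They found numerically that the OTOC, the LE, the energy and the norm all behave super-exponentially. For the ratio $R(t)$ of successive values of each quantity they fitted

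$$\ln R(t+1)=\alpha\,[R(t)\ln R(t)]^{\beta},\tag{1}$$

with $\beta\approx0.85,\ 0.8,\ 0.8$ and $1.2$, respectively. Their analytical support for Eq. (1) is a rough estimate for the norm at resonance, which suggests $\beta=1$. They left the non-resonant case open because no explicit state is available there. We know of no later solution.

In this work we prove the growth laws on and off resonance. A kick concentrates the state where its density is within a logarithm of the maximum. The main task is to show that this set is small, that is, that the free evolution does not produce a flat-topped density. We do so by a transversality argument for noisy states and by analytic continuation for noiseless ones.

## II. Model and main results

Write $\hbar>0$ for the effective Planck constant and $p=-i\hbar\,\partial_\theta$, with $\theta\in\mathbb R/2\pi\mathbb Z$. The NGPM of Ref. [8] is

$$\psi_{t+1}=U\exp\!\Big[-\frac{i(g+i\eta)|\psi_t|^2}{\hbar}\Big]\psi_t,\qquad U=e^{-ip^2/2\hbar}.\tag{2}$$

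Throughout, $g\in\mathbb R$, $\eta>0$, and the initial state is a nonzero element of the Sobolev space $H^3$. The periodized Gaussian is an example.

Let $\mathcal N(t)=\langle\psi_t|\psi_t\rangle$. All expectation values are divided by the norm, and so is the fidelity $\mathcal F(\psi,\varphi)=|\langle\psi|\varphi\rangle|^2/(\langle\psi|\psi\rangle\langle\varphi|\varphi\rangle)$. The OTOC, the distance between two orbits, and the LE are

$$C_\varepsilon=1-\mathcal F(\psi_t,e^{-i\varepsilon p/\hbar}\psi_t),\qquad D=1-\mathcal F(\psi_t,\varphi_t),\qquad \mathcal L_\varepsilon=\mathcal F(\psi_t^{\,g},\psi_t^{\,g+\varepsilon}).$$

These lie in $[0,1]$, so unbounded growth can only refer to the small-$\varepsilon$ coefficients

$$V(t)=\lim_{\varepsilon\to0}\frac{C_\varepsilon(t)}{\varepsilon^2}=\frac{\langle p^2\rangle-\langle p\rangle^2}{\hbar^2},\qquad \chi(t)=\lim_{\varepsilon\to0}\frac{1-\mathcal L_\varepsilon(t)}{\varepsilon^2}.$$

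Put $\mathrm{tow}(0)=1$, $\mathrm{tow}(n+1)=e^{\mathrm{tow}(n)}$, and $\log^*x=\min\{n:\mathrm{tow}(n)\ge x\}$. We use three notions.

- A sequence $X$ is a *tower* if $\log^*X(t)=t+O(1)$. Logarithms and positive powers of towers are towers.
- $X$ obeys the *scaling law* if $R(t)=X(t+1)/X(t)$ satisfies $\ln R(t+1)=R(t)[\ln R(t)]^{O(1)}$ for large $t$. Then $\ln\ln R(t+1)/\ln[R(t)\ln R(t)]\to1$, so the asymptotic exponent in Eq. (1) is $\beta=1$.
- $X_\varepsilon$ *switches* if, for a constant $T$ independent of $\varepsilon$,

$$X_\varepsilon(t)\le\varepsilon\ \text{ for all } t\le\log^*\tfrac1\varepsilon-T,\qquad X_\varepsilon(t)\ge1-\varepsilon\ \text{ for all } t\ge\log^*\tfrac1\varepsilon+T.\tag{3}$$

A special translation may carry one density peak onto another. For the OTOC we therefore allow Eq. (3) to fail on a set of $\varepsilon$ whose part in $(0,\delta)$ has measure $O(\delta^2)$.

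**Theorem 1.** *For all parameters and every initial state, $\mathcal N$ is a tower and obeys the scaling law.*

Scrambling needs a hypothesis on the state, since plane waves keep $V=0$. In the spirit of prevalence [9], fix any $r\ge4$ and let

$$\xi(\theta)=\sum_{k\in\mathbb Z}(1+|k|)^{-r}\xi_ke^{ik\theta},$$

with all $\operatorname{Re}\xi_k$ and $\operatorname{Im}\xi_k$ independent and uniform on $[-1,1]$. A *noisy state* is $\psi_0+\nu\xi$, where $\psi_0$ is arbitrary and $\nu>0$ is any sufficiently small number. The noise enters only at $t=0$.

**Theorem 2.** *Let $\hbar$, $g$ and $\eta$ be arbitrary.*

*(a) For a noisy state, almost surely $C_\varepsilon$ switches, and both $X=V$ and $X=\langle p^2\rangle$ satisfy*

$$X(t)=\ln\mathcal N(t)\,[\ln\ln\mathcal N(t)]^{O(1)}\qquad(t\to\infty).\tag{4}$$

*In particular they are towers and obey the scaling law.*

*(b) For every $\psi_0$ and all small $\varepsilon$, the distance $D$ between the orbits of $\psi_0$ and $\psi_0+\varepsilon\xi$ switches with probability at least $1-\varepsilon$.*

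Part (b) shows that the instability is not confined to the symmetry direction of translations.

Call $\hbar$ *Diophantine* if $\operatorname{dist}(j\hbar/4\pi,\mathbb Z)\ge K^{-1}j^{-K}$ for some $K$ and all integers $j\ge1$. Almost every $\hbar$ is Diophantine. So is every rational $\hbar$, including the value $\hbar=1$ of Ref. [8], because $\pi$ has finite irrationality measure [10].

**Theorem 3.** *Let $\hbar$ be Diophantine, $\eta$ arbitrary, and the state noisy.*

*(a) For every $g$, $1-\mathcal L_\varepsilon$ switches with probability tending to 1 as $\varepsilon\to0$.*

*(b) For almost every $g$, almost surely $\chi$ satisfies Eq. (4), and hence the scaling law.*

The last theorem involves no noise, and both parts apply to the periodized Gaussian.

**Theorem 4.** *(a) Let $\hbar$ be Diophantine, $g$ arbitrary, and $\psi_0$ real-analytic with nonconstant modulus. For all sufficiently large $\eta$, $V$ is a tower and $C_\varepsilon$ switches.*

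*(b) Let $\hbar=4\pi$, let $g,\eta$ be arbitrary, and let all global maxima of $|\psi_0|^2$ be nondegenerate. Then $V$ satisfies Eq. (4) and $C_\varepsilon$ switches, but*

$$\lim_{t\to\infty}\mathcal L_\varepsilon(t)=\Big(1+\frac{\varepsilon^2}{4\eta^2}\Big)^{-1/2}.\tag{5}$$

Thus the agreement between OTOC and LE proposed in Ref. [8] holds generically off resonance. For the normalized echo it fails at the main resonance (Table I).

| Setting | Norm | OTOC | LE |
|---|---|---|---|
| Any $\hbar$, noisy state | tower | saturates | depends on $\hbar$ |
| Diophantine $\hbar$, noisy state | tower | saturates | decays |
| Diophantine $\hbar$, Gaussian, strong gain | tower | saturates | not determined |
| $\hbar=4\pi$, Gaussian | tower | saturates | freezes |

*Table I. Saturation and decay occur at $t=\log^*(1/\varepsilon)+O(1)$.*

## III. Theoretical analysis and discussions

### A. Theoretical analysis

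Set $u_t=\sqrt{2\eta/\hbar}\,\psi_t$, $\rho_t=|u_t|^2$, $\kappa=g/\eta$ and $c=(1-i\kappa)/2$. Equation (2) becomes

$$v_t=e^{c\rho_t}u_t,\qquad u_{t+1}=Uv_t.$$

Integrals over the circle and measures of its subsets refer to $d\theta/2\pi$. The $H^s$ norm is $\|\cdot\|_s$, and $U$ preserves it. A prime is $\partial_\theta$ and a dot is $\partial_\kappa$. Define

$$m_t=\int\rho_t=\frac{\eta\,\mathcal N(t)}{\pi\hbar},\qquad M_t=\max\rho_t,\qquad L_t=\ln m_t,\qquad A_t=\|u_t\|_3 .$$

The letter $K$ denotes a large constant that may change from line to line. Unless stated otherwise, estimates hold for large $t$, uniformly on any family

$$\|u_0\|_3\le B,\qquad m_0\ge1/B,\qquad|\kappa|\le B.\tag{6}$$

We choose $B$ so that this family contains a neighborhood of all data under consideration.

#### 1. Growth of the norm

**Lemma 1.** $e^{M_t}\le m_{t+1}\le m_te^{M_t}$ *and* $A_t\le L_t^K\sqrt{m_t}$.

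*Proof.* We have $m_{t+1}=\int\rho_te^{\rho_t}\le m_te^{M_t}$. Jensen's inequality gives $m_{t+1}\ge m_te^{m_t}$. Hence $m_t\to\infty$ uniformly, and $L_{t+1}\ge e^{L_t}$.

Since $\|\rho_t''\|_\infty\le KA_t^2$, we have $\rho_t\ge M_t-1$ on an arc $I_t$ of length $1/(KA_t)$ around a maximum. Therefore

$$m_{t+1}\ge M_te^{M_t}/(KA_t).\tag{7}$$

Differentiating $v_t$ three times gives $A_{t+1}\le A_t^Ke^{M_t/2}$, so $A_{t+1}\le A_t^{K}\sqrt{m_{t+1}}$ by Eq. (7). Thus $y_t=\ln(A_t/\sqrt{m_t})$ satisfies $y_{t+1}\le K(y_t+L_t)$.

As $L_t/L_{t+1}\to0$, it follows that $y_t/L_t\to0$. Then $y_{t+1}\le2KL_t\le2K\ln L_{t+1}$, which is the bound on $A_t$. Finally $M_t/A_t\to\infty$, so Eq. (7) gives $m_{t+1}\ge e^{M_t}$. ∎

*Proof of Theorem 1.* Lemma 1 and $M_t\le KA_t^2$ give

$$m_t\le M_t\le L_{t+1}\le m_tL_t^K.\tag{8}$$

Hence $L_{t+1}\ge e^{L_t}$ and $3L_{t+1}\le e^{3L_t}$. So $L_t$ and $m_t$ are towers, uniformly on the family (6).

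Next, any sequence $X(t)=m_tL_t^{O(1)}$ obeys the scaling law. Indeed $m_t\le L_{t+1}$ implies $R(t)=m_{t+1}L_{t+1}^{O(1)}$. Thus $\ln R(t)\sim L_{t+1}$ and

$$\ln R(t+1)\sim L_{t+2}=m_{t+1}L_{t+1}^{O(1)}=R(t)[\ln R(t)]^{O(1)}.\qquad∎$$

By Eq. (8), Eq. (4) is equivalent to $X(t+1)=m_tL_t^{O(1)}$. It therefore also implies the scaling law. Below, $n_t$ denotes the minimum of $\lfloor L_t\rfloor$ on the family (6). It is a nonrandom tower.

**Lemma 2.** *For $s=2,3$, the derivatives of order at most three of the map $(u_0,\kappa)\mapsto u_t$ from $H^s\times\mathbb R$ to $H^s$ have norm at most $L_t^K\sqrt{m_t}$.*

*Proof.* The derivatives of kick $j$ are $e^{c\rho_j}$ times polynomials in $u_j,\bar u_j,\kappa$, and $H^s$ is an algebra. For large $j$ their norms are at most

$$A_j^Ke^{M_j/2}\le L_{j+1}^K\sqrt{m_{j+1}}\le m_{j+1}.$$

Since $m_{j+1}\ge m_j^2$, we have

$$\prod_{j<t}m_j\le Km_{t-1}^2\le KL_t^2.\tag{9}$$

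By the chain rule, the kicks $j\le t-2$ together cost at most $K^tL_t^K\le L_t^{K+1}$. The last kick enters each term once and costs $L_t^K\sqrt{m_t}$. ∎

It follows that $L_t$ and the normalized state $u_t/\sqrt{m_t}$ have derivatives bounded by $L_t^K$. This has two consequences.

First, on a ball of radius $L_t^{-K}$ in $H^3\times\mathbb R$, $m_t$ changes by at most a factor 2 and $\rho_t/m_t$ by at most $1/4$.

Second, we can integrate along the segment between two nearby data. The quantities of Theorems 2(b) and 3(a) then satisfy

$$D(t),\ 1-\mathcal L_\varepsilon(t)\le\varepsilon^2\,\mathrm{tow}(t+K)\qquad(t\ge0).$$

This proves the first half of Eq. (3) for both.

#### 2. From the peak set to the OTOC

Define the kicked probability density, the peak set, and the logarithmic slope by

$$q_t=\frac{|v_t|^2}{m_{t+1}},\qquad E_t=\{\rho_t\ge M_t-10L_t\},\qquad \Phi=\frac{\rho_t'}{\rho_t}.$$

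Equation (7) and Lemma 1 give

$$q_t\le L_t^K\sqrt{m_t}\ \text{ everywhere},\qquad q_t\le m_t^{-8}\ \text{ outside }E_t.\tag{10}$$

Taylor's formula gives $\rho_t'^2\le2\|\rho_t''\|_\infty(M_t-\rho_t)$. Hence

$$\rho_t\ge m_t/2,\qquad|\rho_t'|\le L_t^K\sqrt{m_t},\qquad|\Phi|\le L_t^Km_t^{-1/2}\qquad\text{on }E_t.\tag{11}$$

By Eq. (10), the width $W_t=(\int\sqrt{q_t})^2$ satisfies $W_t\le2|E_t|+2m_t^{-8}$.

**Lemma 3.** *If $W_t\le1/L_t$ for large $t$, then $V$ is a tower and $C_\varepsilon$ switches. If $W_t\le L_t^Km_t^{-1/2}$ for large $t$, then $V$ and $\langle p^2\rangle$ satisfy Eq. (4).*

*Proof.* Let $P_k=|\hat v_t(k)|^2/m_{t+1}$ be the momentum distribution at time $t+1$.

On $E_t$ we have $|v_t'/v_t|\le L_t^K\sqrt{m_t}$ by Eq. (11). Outside $E_t$ we have $|v_t'|^2\le L_t^Km_t^3e^{\rho_t}\le m_{t+1}$. So $\sum k^2P_k\le m_tL_t^K$.

In the other direction, $P_k\le W_t$ for all $k$. Chebyshev's inequality puts probability at least $3/4$ on at most $4\sqrt V+1$ integers. Therefore

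$$(16W_t)^{-2}\le V(t+1)\le\sum_k k^2P_k\le m_tL_t^K,$$

which proves the claims on $V$ and $\langle p^2\rangle$.

For the OTOC, $1-C_\varepsilon=|\sum P_ke^{ik\varepsilon}|^2$. This gives $C_\varepsilon\le\varepsilon^2V$, and so the first half of Eq. (3). By Parseval's identity it also gives

$$\int_0^{2\pi}[1-C_\varepsilon(t+1)]\,d\varepsilon=2\pi\sum_kP_k^2\le2\pi W_t.$$

By Markov's inequality, the $\varepsilon\in[\delta/2,\delta]$ violating the second half of Eq. (3) have measure at most $4\pi\delta^{-1}\sum L_t^{-1}$, summed over $t+1\ge\log^*(1/\delta)+T$. For large fixed $T$ this is at most $\delta^2$. Summing over dyadic intervals completes the proof. ∎

#### 3. Effect of the noise

The next lemma converts nondegeneracy into a probability bound.

**Lemma 4.** *Let $u_0$ come from a noisy state. Let $j\in\{1,2\}$, $\Lambda\ge2$, let $S$ be a Borel set of initial data, and let $\Psi$ take values in $\mathbb R^j$. Suppose that at each point of $S$:*

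*(i) on the $H^3$ ball of radius $1/\Lambda$, the first two derivatives of $\Psi$ are bounded by $\Lambda$ with respect to the $H^2$ norm;*

*(ii) for each unit vector $\alpha\in\mathbb R^j$ there is $h$ with $\|h\|_3\le\Lambda$ and $|\alpha\cdot\mathrm d\Psi(h)|\ge1$.*

*Then $\mathbb P(u_0\in S,\ \Psi\in Y)\le\nu^{-j}\Lambda^K\operatorname{vol}Y$ for every Borel set $Y\subset\mathbb R^j$.*

*Proof.* Deleting the modes $|k|>2\Lambda^2$ from $h$ changes $\mathrm d\Psi(h)$ by at most $1/2$. So the Jacobian matrix of $\Psi$ in the remaining real Fourier coordinates has least singular value at least $1/(2\Lambda)$. By the Cauchy-Binet formula, one of its $j\times j$ minors has modulus at least $\Lambda^{-K}$.

Split $S$ into at most $\Lambda^K$ pieces according to this minor. On each piece, condition on all other coordinates. The $j$ free coordinates have bounded range and density at most $\nu^{-j}\Lambda^K$.

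Cover this range by cubes of side $\Lambda^{-K'}$, with $K'$ large. By (i), on any cube that meets the piece, $\Psi$ is injective and has Jacobian at least $\Lambda^{-K}/2$ in modulus. The preimage of $Y$ in that cube has volume at most $2\Lambda^K\operatorname{vol}Y$. The number of cubes is at most a fixed power of $\Lambda$, and the claim follows. ∎

Fix $t$ and a point $x$, and regard $\Phi=\Phi(x)$ as a function of $(u_0,\kappa)$. Suppose that $\rho_t(x)\ge m_t/2$ and $\ell\ge L_t$. By Lemma 2, both $\Phi$ and $\dot\Phi$ satisfy (i) with $\Lambda=\ell^K$.

To obtain (ii) we use modulated perturbations. The pairing of opposite sidebands below appears, for plane waves of the Hermitian map, in Ref. [5]. The tangent map of kick $j$ is $J_jh=a_jh+b_j\bar h$, where

$$a=e^{c\rho}(1+c\rho),\qquad b=ce^{c\rho}u^2,\qquad J^{-1}w=\frac{\bar aw-b\bar w}{e^\rho(1+\rho)}.\tag{12}$$

The coefficients of $J_j^{-1}$ contain only decaying exponentials, and so does $1/a_j$. Also $|1+c\rho|\ge1$. Both operators therefore have norm at most $A_j^K$ on $H^3$ for large $j$.

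The free evolution obeys the Galilean identity

$$U(e^{ik\theta}f)=e^{-i\hbar k^2/2}e^{ik\theta}(Uf)(\theta-\hbar k).\tag{13}$$

Hence a tangent vector $h_j=e^{ik(\theta-x)}f_j^++e^{-ik(\theta-x)}f_j^-$ evolves exactly by

$$f_{j+1}^\pm(\theta)=e^{-i\omega}\big[U(a_jf_j^\pm+b_j\overline{f_j^\mp})\big](\theta\mp s),\tag{14}$$

with $(\omega,s)=(\hbar k^2/2,\hbar k)$ modulo $2\pi$. Take $h_0=f\sin k(\theta-x)$ with $k\ge1$, so that $f_0^\pm=\pm f/2i$. Since $\Phi=2\operatorname{Re}(u_t'/u_t)$,

$$\mathrm d\Phi(h_0)=2k\operatorname{Re}\frac{i(f_t^+-f_t^-)}{u_t}(x)+2\operatorname{Re}\Big(\frac{f_t^++f_t^-}{u_t}\Big)'(x).$$

Now treat $(\omega,s)$ in Eq. (14) as free parameters. At $s=0$ the solution is $f_t^\pm=\pm\mathcal T_\omega f/2i$, where

$$\mathcal T_\omega=(e^{-i\omega}UJ_{t-1})\cdots(e^{-i\omega}UJ_0).$$

Moreover $f_t^\pm$ is Lipschitz in $(\omega,s)$ with values in $H^2$, with constant $L_t^K\sqrt{m_t}\,\|f\|_3$. To see this, change one of the $t$ factors at a time, and use $\|w(\cdot-s)-w\|_2\le|s|\,\|w\|_3$ together with the product bounds of Lemma 2. The same holds for $\dot f_t^\pm$, because differentiating one coefficient costs a further factor $L_t^K$.

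Put $\Theta_\omega(f)=\operatorname{Re}[(\mathcal T_\omega f)(x)/u_t(x)]$. If $(\hbar k^2/2,\hbar k)$ is within $\delta$ of $(\omega,0)$ modulo $2\pi$, we conclude that

$$\big|\mathrm d\Phi(h_0)/2k-\Theta_\omega(f)\big|\le\ell^K\delta\,\|f\|_3 .\tag{15}$$

The $\kappa$-derivative of this difference obeys the same bound.

**Lemma 5.** *For every $\hbar$, if $\rho_t(x)\ge m_t/2$ and $\ell\ge L_t$, then $\Psi=\Phi$ satisfies (ii) with $\Lambda=\ell^K$.*

*Proof.* Let $f=\mathcal T_\omega^{-1}u_t$, so that $\Theta_\omega(f)=1$. In the first inverse step the exponentials cancel:

$$J^{-1}(e^{i\omega}v)=\frac{e^{i\omega}(1+\bar c\rho)-ce^{-i\omega}\rho}{1+\rho}\,u\qquad\text{at time }t-1.$$

With Eq. (9), this gives $\|f\|_3\le\ell^K$ uniformly in $\omega$.

Choose $\delta=\ell^{-K'}$ so that the right side of Eq. (15) is at most $1/2$. Dirichlet's approximation theorem gives $1\le k\le K/\delta$ with $\hbar k$ within $\delta$ of $2\pi\mathbb Z$. Take $\omega=\hbar k^2/2$. Then $\mathrm d\Phi(h_0)\ge1$, and $\|h_0\|_3\le Kk^3\|f\|_3$ is at most a fixed power of $\ell$. ∎

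*Proof of Theorem 2.* Apply Lemmas 4 and 5 to $S=\{\lfloor L_t\rfloor=n,\ \rho_t(x)\ge m_t/2\}$. By Eq. (11), for every $x$,

$$\mathbb P(x\in E_t,\ \lfloor L_t\rfloor=n)\le\nu^{-1}n^Ke^{-n/2}.\tag{16}$$

Integrating over $x$ gives

$$\mathbb E\sum_t|E_t|\sqrt{m_t}\,L_t^{-K-3}\le2\nu^{-1}\sum_t\sum_{n\ge n_t}n^{-3}<\infty.$$

Hence, almost surely,

$$|E_t|\le L_t^{K}m_t^{-1/2}\quad\text{for all large }t.\tag{17}$$

Part (a) now follows from Lemma 3.

For (b), take $\nu=\varepsilon$, and let $q_t^0$ be the nonrandom density of the unperturbed orbit. Since $U$ is unitary,

$$1-D(t+1)\le\Big(\int\sqrt{q_t^0q_t}\Big)^2\le2\int_{E_t}q_t^0+2m_t^{-8}.$$

By Eq. (16), the mean of the right side is at most $1/(\varepsilon n_t)$. So the second half of Eq. (3) fails with probability at most $\varepsilon^{-2}\sum n_t^{-1}$, summed over $t+1\ge\log^*(1/\varepsilon)+T$. For large fixed $T$ this is at most $\varepsilon$. ∎

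#### 4. Loschmidt echo off resonance

The two orbits of the echo share the same noise. We must show that the noise can move their peaks independently.

For Diophantine $\hbar$ there is $\tau\in(0,1]$ such that every rectangle $\mathcal R$ in the two-torus, of normalized area $|\mathcal R|$, satisfies

$$\Big|\#\{1\le k\le N:(\hbar k^2/2,\hbar k)\in\mathcal R\}-N|\mathcal R|\Big|\le KN^{1-\tau}.\tag{18}$$

This is standard. Weyl's inequality [11] and the Diophantine condition bound the exponential sum with nonzero frequency $\mathbf j\in\mathbb Z^2$ by $K|\mathbf j|^KN^{1-1/K}$. The Erdős-Turán-Koksma inequality [12] then gives Eq. (18).

A tilde marks quantities computed with $\kappa+\lambda$ in place of $\kappa$. Put $\Delta X=(\tilde X-X)/\lambda$, and $\Delta X=\dot X$ if $\lambda=0$.

**Lemma 6.** *Let $\hbar$ be Diophantine. Suppose that $\ell\ge\max(L_t,\tilde L_t)$, $\min|u_0|\ge1/\ell$, $\rho_t(x)\ge m_t/2$ and $\tilde\rho_t(x)\ge\tilde m_t/2$. If $\lambda=0$ or $1/\ell\le\lambda\le1$, then $\Psi=(\Phi,\Delta\Phi)$ satisfies (i) and (ii) with $\Lambda=\ell^K$.*

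*Proof.* Condition (i) follows from Lemma 2.

For (ii), induction on $t$ shows that $\mathcal T_\omega f$ contains only the harmonics $e^{-in\omega}$ with $2-t\le n\le t$. The harmonic $n=t$ arises only from choosing the term $a_j$ at every kick $j\ge1$. Hence the coefficient of $e^{-it\omega}$ in $\Theta_\omega(f)$ is $\frac12\gamma(J_0f)$, where

$$\gamma(w)=\frac{(Ua_{t-1}U\cdots a_1Uw)(x)}{u_t(x)}$$

is complex-linear.

As functionals on $H^3$, $\gamma$, $\tilde\gamma$ and $\Delta\gamma$ have norm at most $\ell^K$. The first two also have norm at least $\ell^{-K}$. Indeed $\gamma(w)=1$ for

$$w=U^{-1}a_1^{-1}\cdots a_{t-2}^{-1}U^{-1}\big[u_{t-1}/(1+c\rho_{t-1})\big],$$

and $\|w\|_3\le\ell^K$ by Eq. (9).

For a unit vector $\alpha$, let $\Gamma=(\alpha_1+\alpha_2\Delta)(\gamma J_0)$. Then

$$\Gamma J_0^{-1}=\alpha_1\gamma+\alpha_2\Delta\gamma+\alpha_2\tilde\gamma\,(\Delta J_0)J_0^{-1}.$$

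By Eq. (12), $(\Delta J_0)J_0^{-1}w=\zeta_1w+\zeta_2\bar w$, where $\|\zeta_1\|_3\le\ell^K$ and

$$\zeta_2=-\frac i2\,e^{(c+\tilde c-1)\rho_0}\frac{u_0^2}{1+\rho_0}.$$

The lower bound on $|u_0|$ gives $\|1/\zeta_2\|_3\le\ell^K$.

The antilinear part of $\Gamma J_0^{-1}$ is $w\mapsto\alpha_2\tilde\gamma(\zeta_2\bar w)$. So $\|\Gamma J_0^{-1}\|\ge|\alpha_2|\ell^{-K}$. The triangle inequality also gives $\|\Gamma J_0^{-1}\|\ge|\alpha_1|\ell^{-K}-|\alpha_2|\ell^K$. Together these bound $\|\Gamma\|$ below by a fixed negative power of $\ell$, for all $\alpha$.

Choose $f$ with $\|f\|_3\le\ell^K$ and $|\Gamma f|\ge2$. The function $\omega\mapsto(\alpha_1+\alpha_2\Delta)\Theta_\omega(f)$ then has a Fourier coefficient of modulus at least 1. It therefore has modulus at least 1 at some $\omega$.

By Eq. (18), some $1\le k\le\delta^{-K}$ brings $(\hbar k^2/2,\hbar k)$ within $\delta$ of $(\omega,0)$. With $\delta=\ell^{-K'}$ and $K'$ large, Eq. (15) gives $|\alpha\cdot\mathrm d\Psi(h_0)|\ge1$. ∎

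*Proof of Theorem 3(a).* Almost surely $u_0$ has no zero. Indeed, given the other coefficients, a zero forces $\xi_0$ onto a $C^1$ curve. Thus the event $\mathcal G=\{\min|u_0|\ge\varepsilon\}$ has probability tending to 1.

Take $\lambda=\varepsilon/\eta$ and $t+1\ge\log^*(1/\varepsilon)+T$, with $T$ so large that $n_t\ge\max(1/\varepsilon,1/\lambda)$. Here $\nu$ is fixed. Lemmas 4 and 6 with $\ell=n+\tilde n$, together with Eq. (11), give

$$\mathbb P\big(\mathcal G,\ x\in E_t\cap\tilde E_t,\ \lfloor L_t\rfloor=n,\ \lfloor\tilde L_t\rfloor=\tilde n\big)\le\ell^Ke^{-\ell/2}.$$

On this event $\sqrt{q_t\tilde q_t}\le\ell^Ke^{\ell/4}$ by Eq. (10). Since $\sqrt{\mathcal L_\varepsilon(t+1)}\le\int\sqrt{q_t\tilde q_t}$,

$$\mathbb E\big[1_{\mathcal G}\sqrt{\mathcal L_\varepsilon(t+1)}\big]\le2e^{-4n_t}+\sum_{n,\tilde n\ge n_t}\ell^Ke^{-\ell/4}\le\frac1{n_t}.$$

Markov's inequality and a sum over $t$ finish the proof, as for Theorem 2(b). ∎

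*Proof of Theorem 3(b).* Expanding the fidelity gives

$$\eta^2\chi(t+1)=\min_{z\in\mathbb C}\frac1{m_{t+1}}\int|\dot v_t-zv_t|^2.$$

*Lower bound.* Let $F_t=\{x\in E_t:|\dot\Phi(x)|\le L_t^{-Q}\}$. Almost surely $\min|u_0|\ge1/L_t$ for large $t$. Use Lemmas 4 and 6 with $\lambda=0$ in the argument that gave Eq. (17). Almost surely $|F_t|\le L_t^{K-Q}m_t^{-1/2}$ for large $t$, with $K$ independent of $Q$.

The arc $I_t\subset E_t$ from Lemma 1 has length $m_t^{-1/2}L_t^{O(1)}$. For large fixed $Q$ it therefore contains a point outside $F_t$. Since $|\dot\Phi'|\le L_t^K$ on $I_t$, we get $|\dot\Phi|\ge L_t^{-Q}/2$ throughout $I_t$.

The function $G=2\operatorname{Re}(\dot v_t/v_t)=(1+\rho_t)\dot\rho_t/\rho_t$ has derivative

$$G'=(1+\rho_t)\dot\Phi+\rho_t'\dot\rho_t/\rho_t.$$

By Eq. (11), $|G'|\ge m_tL_t^{-K}$ on $I_t$. Also $m_{t+1}\le M_te^{M_t}(|E_t|+m_t^{-10})$, so Eq. (17) gives $q_t\ge L_t^{-K}\sqrt{m_t}$ on $I_t$. Hence

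$$\eta^2\chi(t+1)\ge\min_{z\in\mathbb R}\int_{I_t}(G/2-z)^2q_t\ge L_t^{-K}m_t^{1/2}\,m_t^2\,m_t^{-3/2}=m_tL_t^{-K}.$$

*Upper bound.* Fix $u_0$. Put $Z=\ln\int e^{\rho_t}$ and $\mu=e^{\rho_t-Z}$. Then

$$\ddot Z=\int(\dot\rho_t-\dot Z)^2\mu+\int\ddot\rho_t\,\mu,\qquad|\dot Z|,\ |\ddot\rho_t|\le m_tL_t^K.$$

Since $\int\rho_te^{\rho_t}\ge m_t\int e^{\rho_t}$, we have $q_t\le(M_t/m_t)\mu\le L_t^K\mu$.

Choose $z=c\dot Z-iM_t/2$. On $E_t$, the identity $\dot v_t/v_t=\dot u_t/u_t+c\dot\rho_t-i\rho_t/2$ gives $|\dot v_t/v_t-z|\le L_t^K+|c|\,|\dot\rho_t-\dot Z|$. Outside $E_t$ we have $|\dot v_t-zv_t|^2\le L_t^Km_t^3e^{\rho_t}\le m_{t+1}$. Therefore

$$\chi(t+1)\le L_t^K\big(\ddot Z+m_tL_t^K\big).$$

Cut a bounded range of $\kappa$ into intervals of length $n^{-K'}$. On any interval meeting $\{\lfloor L_t\rfloor=n\}$, $m_t$ stays comparable to $e^n$. The integral of $\ddot Z$ over it is a difference of two values of $\dot Z$, hence at most $n^Ke^n$. Summing over the intervals,

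$$\int_{\{\lfloor L_t\rfloor=n\}}\frac{\chi(t+1)}{m_t}\,d\kappa\le n^K.$$

Thus $\sum_t\chi(t+1)/(m_tL_t^{K+3})$ is integrable in $\kappa$, and so finite for almost every $\kappa$. Fubini's theorem completes the proof. ∎

#### 5. Analytic states without noise

We first show that a flat wave cannot come from a focused one.

**Lemma 7.** *Let $\hbar$ be Diophantine. Let $w=1_Ie^{i\phi}$, where $I$ is an arc and $\phi$ is a real polynomial on $I$ of degree at most $d$, with $d\ge1$. For every integer $N\ge1$ and every arc $I'$ of length at most $N^{-2}$,*

$$\int_{I'}|U^{-1}w|^2\le KdN^{-\tau}.$$

*Proof.* By Eq. (13), the Fourier coefficients of $|U^{-1}w|^2$ have moduli

$$|c_j|=\Big|\int\overline{w(x)}\,w(x-\hbar j)\,e^{ijx}\Big|.$$

Comparison with the Fejér kernel bounds the integral over $I'$ by $KN^{-2}\sum_{j=0}^{N^2}|c_j|$.

The integrand in $c_j$ is supported on at most two intervals. There its phase has the polynomial derivative $\phi'(x-\hbar j)-\phi'(x)+j$. Let $X_j$ be the set where this derivative has modulus below $N$. The rest splits into $O(d)$ intervals on which the derivative is monotone. Integration by parts on each gives $|c_j|\le|X_j|+Kd/N$.

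Fix $x$, and split $1\le j\le N^2$ into $N$ blocks of $N$ consecutive integers. For $j$ in block $i$, the condition $x\in X_j$ forces $x-\hbar j$ into a set $Y_i$, the preimage under $\phi'$ of an interval of length $3N$. Each $Y_i$ consists of $O(d)$ arcs, and $\sum_i|Y_i|\le3$. By Eq. (18), the number of $j$ with $x\in X_j$ is at most

$$\sum_i\big(N|Y_i|+KdN^{1-\tau}\big)\le KdN^{2-\tau}.$$

Integrating over $x$ gives the same bound for $\sum_j|X_j|$, and the lemma follows. ∎

*Proof of Theorem 4(a).* In this proof $K$ is independent of $\eta\ge1$. As $\eta\to\infty$, $L_0\to\infty$, while $A_0/\sqrt{m_0}$ is fixed and $|\kappa|\le|g|$. For large $\eta$, the proof of Lemma 1 therefore applies from $t=0$, and Eqs. (8) and (10) hold for all $t\ge0$.

*Step 1: analytic bounds.* Let $\|u\|_{(y)}=\sum_k|\hat u(k)|e^{y|k|}$ and $r_t=L_t^{-2}$. We claim that $\|u_t\|_{(r_t)}\le L_t^4\sqrt{m_t}$. For large $\eta$ this holds at $t=0$.

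Assume it at time $t$. The continuation $\rho_t(z)=u_t(z)\overline{u_t(\bar z)}$ satisfies $|\rho_t'|\le2m_tL_t^{10}$ for $|\operatorname{Im}z|\le r_t/2$, by Cauchy's estimate. Bounding $v_t$ on the lines $\operatorname{Im}z=\pm2y$ and summing its Fourier coefficients gives

$$\|u_{t+1}\|_{(y)}\le Ky^{-1}L_t^4\sqrt{m_tm_{t+1}}\,\exp(Km_tL_t^{10}y),\qquad0<y\le r_t/4.\tag{19}$$

The choice $y=r_{t+1}\le m_t^{-2}$ proves the claim at $t+1$.

Let $E_t^+=\{\rho_t\ge M_t-11L_t\}$. By the claim, $\rho_t$ is within 1 of a trigonometric polynomial of degree at most $L_t^4$. Taking a superlevel set of that polynomial, we cover $E_t$ by at most $2L_t^4$ arcs contained in $E_t^+$.

*Step 2: a flat top extends to a whole arc.* We prove by induction that $|E_t^+|\le L_t^{-Q}$, with $Q=60/\tau$. The maxima of $|\psi_0|^2$ have finite order, so $|E_0^+|\le\eta^{-1/K}$ for large $\eta$. This starts the induction.

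Suppose the bound holds at $t$ and fails at $t+1$. Then there is an arc $I$ of length $y\in[L_t^{-12},2L_t^{-12}]$ in which $Y=I\cap E_{t+1}^+$ has relative measure at least $L_{t+1}^{-Q}\ge e^{-2QL_t}$. Let $\Omega$ and $\Omega'$ be the discs concentric with $I$ of radii $4y$ and $2y$.

Put $H=\rho_{t+1}/M_{t+1}-1$. On $Y$ we have $\ln|H|\le-m_t/2$. On $\Omega$ we have $\ln|H|\le Km_t/L_t^2$, by Eq. (19).

Average the Green function of $\Omega$ over poles in $Y$. The resulting potential is continuous, harmonic off $Y$, and zero on $\partial\Omega$. It is at least $1/K$ on $\Omega'$. It is at most $KQL_t$ everywhere, because the singularity is logarithmic and $|Y|/|I|\ge e^{-2QL_t}$. The maximum principle therefore gives

$$\ln|H|\le\frac{Km_t}{L_t^2}-\frac{m_t}{KQL_t}\le-\ln10\qquad\text{on }\Omega',$$

provided $\eta$ is large.

Hence $u_{t+1}$ has no zero in $\Omega'$, and we can write $u_{t+1}=\sqrt{M_{t+1}}\,e^{G}$ there. We have $\operatorname{Re}G\le m_t$ by Eq. (19), and $|\operatorname{Re}G|\le1/10$ on $I$. Choose the branch with $|G|\le4$ at the center.

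The Borel-Carathéodory inequality gives $|G|\le Km_t$ on the concentric disc of radius $y$. The Taylor polynomial of $G$ of degree $d=\lceil2L_t\rceil$ thus has error at most $Km_t2^{-d}\le1/10$ on $I$. Let $\phi$ be its imaginary part on $I$, and put $w=1_Ie^{i\phi}$. Then

$$\frac1{m_{t+1}}\Big|\int\bar w\,u_{t+1}\Big|^2\ge\frac{|I|^2}4\ge\frac{L_t^{-24}}K.$$

*Step 3: contradiction.* We have $\int\bar w\,u_{t+1}=\int\overline{U^{-1}w}\,v_t$. By Eq. (10), the left side above is at most $2\int_{E_t}|U^{-1}w|^2+2m_t^{-8}$.

The set $E_t$ is covered by $2L_t^4$ arcs, each of measure at most $L_t^{-Q}$. Lemma 7 therefore bounds this expression by $KL_t^{5-\tau Q/2}=KL_t^{-25}$. For large $\eta$ this is a contradiction, and the induction is complete.

Thus $W_t\le1/L_t$ for all $t$, and Lemma 3 applies. ∎

#### 6. Quantum resonance

*Proof of Theorem 4(b).* For $\hbar=4\pi$ we have $U=1$. Let $F_j$ be the $j$-th iterate of $\rho\mapsto\rho e^\rho$, and put $S_t=\sum_{j<t}F_j$. Then $u_t=u_0e^{cS_t(\rho_0)}$, and $S_t$ does not depend on $g$.

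Let $\sigma_t=S_t'(M_0)$. The chain rule gives

$$F_j'(M_0)=\frac{M_j}{M_0}\prod_{i<j}(1+M_i),\qquad F_j''(M_0)\le2\sigma_jF_j'(M_0).$$

Hence $\sigma_{t+1}\ge M_t/M_0$ and $\sigma_{t-1}=\sigma_t^{o(1)}$. Since $S_t$ has nonnegative Taylor coefficients, $0\le S_t''\le2\sigma_{t-1}\sigma_t$ on $[0,M_0]$. Therefore

$$\sigma_ty\,(1-\sigma_{t-1}y)\le S_t(M_0)-S_t(M_0-y)\le\sigma_ty.$$

The middle term is at least $\sigma_ty/2$ for $y\le1/(2\sigma_{t-1})$. By monotonicity it is at least $\sigma_t/(4\sigma_{t-1})$ for larger $y$.

Rescale $\theta$ by $\sigma_t^{-1/2}$ around each of the finitely many global maxima of $\rho_0$. For fixed $s\ge0$ and $\operatorname{Re}z>0$, dominated convergence gives

$$\int\rho_0^{\,s}\,e^{zS_t(\rho_0)}\sim K_0M_0^s\,e^{zS_t(M_0)}(z\sigma_t)^{-1/2},$$

where $K_0>0$ depends only on $\rho_0$.

The choices $s=z=1/2$ and $s=z=1$ give $W_t\le K\sigma_{t+1}^{-1/2}\le Km_t^{-1/2}$, so Lemma 3 applies. The echo amplitude corresponds to $s=1$ and $z=1-i\varepsilon/2\eta$. Dividing by the norm gives $\mathcal L_\varepsilon(t)\to1/|z|$, which is Eq. (5). ∎

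### B. Discussions and applications

#### 1. Comparison with the numerical laws

Theorem 1 applies to every initial state, so the fitted value $\beta=1.2$ for the norm cannot be asymptotic. Under the hypotheses of Theorems 2 and 3, the energy, the OTOC and the LE have $\beta=1$ as well. This confirms the independence of the exponent from $\eta$ and $\hbar$ conjectured in Ref. [8] in these cases, and shows that the four quantities share one exponent.

The exception is the echo at $\hbar=4\pi$. Reference [8] reports super-exponential growth of $1-\mathcal L$ there, with a defining formula that does not divide by the norms. Equation (5) shows that the normalized echo does not decay. At this resonance $g$ changes only the phase, while the density and its peaks stay fixed.

#### 2. Relations to quantum metrology

The quantum Fisher information of the normalized state is $4V$ for an angle shift and $4\chi$ for the coupling $g$. By Eq. (4), both are generically only of order $\ln\mathcal N$, up to powers of $\ln\ln\mathcal N$. The sensitivity thus grows very quickly with the number of kicks, but it requires an exponentially larger norm.

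#### 3. Scope of the results

For a noiseless non-resonant state at weak gain, which includes the particular non-resonant runs of Ref. [8], we prove only Theorem 1 and the upper bounds. We do not determine the powers of $\ln\ln\mathcal N$ in Eq. (4), and so make no claim about the prefactor $\alpha$ in Eq. (1). All results concern the map (2) as defined. Kicks of finite duration change the long-time behavior even in the Hermitian case [13].

## IV. Conclusion

The super-exponential dynamics of the NGPM is a tower that gains one exponential per kick. For generic states and every Planck constant, the energy follows the logarithm of the norm, and nearby states become orthogonal after $\log^*(1/\varepsilon)+O(1)$ kicks. For Diophantine Planck constants the LE decays at the same time, and analytic wavepackets scramble without noise at strong gain. At the main resonance the OTOC saturates while the echo freezes, so the two probes are not equivalent in general.
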